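# A short proof of the gluability criterion for MELL proof-structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guerrieri, Pellissier and Tortora de Falco proved that a set of resource proof-structures lies in the Taylor expansion of a single MELL proof-structure if and only if it is *gluable*, and that this is decidable for finite sets. We give short, self-contained proofs of both results, allowing cuts and non-atomic axioms. The criterion follows from two facts: a few constructors generate all proof-structures, and the Taylor expansion commutes with them. Decidability follows by deleting the boxes that are never copied. We also show that the cut-free finite problem is decidable, as is type inhabitation for cut-free proof-structures, which they had shown to be semi-decidable.

## 1. Introduction

The Taylor expansion T(R) of a proof-structure R of multiplicative-exponential linear logic (MELL) is the set of box-free *resource structures* obtained by recursively replacing each box by finitely many copies of its content. The inverse problem asks which sets Π of resource structures are contained in some T(R).

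### Known results

For finite sets of resource λ-terms, Ehrhard and Regnier solved the problem with a binary coherence relation [ER08]. Pagani and Tasson gave a nondeterministic polynomial-time algorithm for finite sets of cut-free structures with atomic axioms, in a syntax that allows R to have empty boxes [PT09]. The general solution is due to Guerrieri, Pellissier and Tortora de Falco [GPT22], following a preliminary version [GPT20]. Definitions are recalled in Section 2.

**Theorem 1** (gluability criterion, [GPT22, Theorem 8.3]). *Let Π be any set, finite or infinite, of resource structures of the same type.*

*(a) Π is gluable if and only if Π ⊆ T(R) for some MELL structure R.*

*(b) Π is cut-free gluable if and only if Π ⊆ T(R) for some cut-free MELL structure R.*

**Theorem 2.** *For finite Π, the condition in Theorem 1(a) is decidable. In fact it is in NP.*

Decidability is [GPT22, Theorem 9.9]. No complexity bound is given there.

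I know of no proof of Theorem 1 other than that of [GPT20, GPT22]. Gluability is defined by a rewriting system on resource structures, and their proof uses a second rewriting system on MELL structures. It establishes co-functionality, applicability and splitting lemmas for that system, then normalization by a lexicographic measure with two multiset components. It then proves a naturality theorem by two rule-by-rule simulations, one in each direction. Decidability requires further lemmas that permute and eliminate rewriting steps, and a second termination measure with four components.

### What is new

The main contribution is a simpler proof of Theorems 1 and 2, which assumes no result of those papers. We keep their idea of reading a gluing sequence backwards as a construction of R. The simplifications are as follows.

1. **One computation replaces both simulations.** We never rewrite MELL structures. We show that T commutes with their constructors (Lemma 4). This has two cases and involves neither daimons nor forests. Being an equality, it serves both directions of the criterion.
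2. **Induction on the number of wires replaces normalization** (Lemma 5). The trick is to create ?-cells without inputs freely. The normalization proof of [GPT22] must avoid creating them, and its MELL box rule forbids them as doors.
3. **Decidability needs no analysis of rewriting.** The part of R that Π actually uses has no more cells than Π (Lemma 7).

Section 3 is the whole proof of Theorem 1. Section 4 extends it to non-atomic axioms, and Section 5 proves Theorem 2.

Section 6 adds the following result, which is new to my knowledge and is not needed for Theorems 1 and 2. Part (a) improves the semi-decidability proved in [GPT22, §8.2].

**Theorem 3.** *With atomic axioms, the following problems are decidable.*

*(a) Given a list of formulas, is it the type of a cut-free MELL structure?*

*(b) Given a finite Π, is Π ⊆ T(R) for some cut-free MELL structure R?*

No correctness condition is imposed on structures, so (a) is a different problem from provability in MELL.

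## 2. Definitions

The structures, the Taylor expansion and gluability are those of [GPT22], written without half-edges or categories.

### 2.1 Structures

Formulas are given by

A, B ::= X | X^⊥ | 1 | ⊥ | A ⊗ B | A ⅋ B | !A | ?A,

with negation defined by the De Morgan laws.

A **resource structure** consists of finitely many *cells* and *wires*, each wire being typed by a formula. Every wire is an output of exactly one cell. It is either an input of exactly one cell, and is then called *inner*, or it is a *conclusion*. The conclusions are ordered, and the list of their types is the *type* of the structure. The cells are:

| cell | inputs | outputs |
|---|---|---|
| ax | none | X, X^⊥ |
| cut | A, A^⊥ | none |
| 1, ⊥ | none | 1, respectively ⊥ |
| ⊗, ⅋ | A, B (ordered) | A ⊗ B, respectively A ⅋ B |
| !, ? | n ≥ 0 unordered inputs of type A | !A, respectively ?A |

An **MELL structure** has, in addition, a finite rooted tree, and each cell is placed at a node of that tree. A wire *starts* at the node of the cell whose output it is. We require:

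- **(B1)** Conclusions start at the root.
- **(B2)** The inputs of a cut, ⊗- or ⅋-cell at a node b start at b. The inputs of a ?-cell at b start at b or at descendants of b.
- **(B3)** A !-cell at b has exactly one input, which starts at a child of b. This gives a bijection between the !-cells and the non-root nodes.

The non-root nodes represent boxes. The *content* of such a node b consists of the subtree rooted at b, the cells placed in that subtree, and their output wires.

Structures are taken up to isomorphism, and ε is the empty one. A structure is *cut-free* if it has no cut cell. Two facts can be read off the table:

- **(F1)** The type of an input of a cell is a proper subformula of the type of its output, if it has one.
- **(F2)** A conclusion of type ?A is the output of a ?-cell.

### 2.2 The Taylor expansion

A *thick subtree* [B09] of an MELL structure R is a finite rooted tree t with a map h to the tree of R that sends the root to the root, and children of x to children of h(x).

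It determines a resource structure R[t]. For every node x of t and every cell v placed at h(x), there is a copy (v,x) of v, with its output wires. If an output of v enters a cell w in R, the corresponding output of (v,x) enters (w,y). Here y is the unique ancestor of x, possibly x itself, such that w is placed at h(y). Each conclusion of R has exactly one copy, and these copies are the conclusions of R[t].

The **Taylor expansion** is

T(R) = { R[t] : t a thick subtree of R }.

This spells out the pullback definition of [GPT19] and [GPT22, §5].

### 2.3 Constructors

The **linear constructors** act in the same way on resource and MELL structures. In the MELL case, new cells are placed at the root.

- The *constants* ax, 1, ⊥ and w are the one-cell structures, w being a ?-cell without inputs. For bookkeeping, we regard a constant as a unary operation defined only on ε.
- mix takes the disjoint union of two structures, each having at least one conclusion, and concatenates their conclusions. In the MELL case it identifies the two roots.
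- exc swaps two adjacent conclusions.
- ⊗, ⅋ and cut plug the last two conclusions into a new cell of that kind.
- d plugs the last conclusion into a new ?-cell.
- c applies when the last two conclusions have the same type ?A. It merges their ?-cells into one cell with all their inputs.

The remaining constructor, **box**, turns the type (?A₁,…,?Aₚ, A) into (?A₁,…,?Aₚ, !A), where p ≥ 0. In a structure of the first type, call the ?-cells of the first p conclusions its *doors*.

- For an MELL structure S, form box(S) by giving the old root a parent, which is the new root. Move the doors there, and plug the last conclusion into a new !-cell placed there.
- For resource structures σ₁,…,σₘ with m ≥ 0, form box(σ₁,…,σₘ) from their disjoint union. For each i, replace their i-th doors by one ?-cell with all their inputs. Plug their m last conclusions into one new !-cell. For m = 0 the result consists of p ?-cells and one !-cell, all without inputs.

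Each constructor is understood to come with its argument and result types. By (F2), **every constructor other than a constant is defined on all arguments of the right types.**

### 2.4 Gluability

A *state* is a nonempty tuple ρ = (ρ₁,…,ρₙ). Each entry is a resource structure or a *daimon* ✠, a placeholder that carries only a nonempty type. We identify a resource structure with a one-entry state.

A *step* a = (k,f) consists of a position k and a constructor f whose result type is the type at position k. It relates a state ρ to a nonempty set P of states, written ρ →ₐ P, in the following cases.

- **(G1)** If f is linear and ρₖ = f(σ₁,…,σᵣ), then P has one state, in which ρₖ is replaced by the r entries σ₁,…,σᵣ. Here r = 2 for mix, and r = 1 otherwise.
- **(G2)** If f = box and ρₖ = box(σ₁,…,σₘ) with m ≥ 1, then P consists of the states in which ρₖ is replaced by σⱼ, for j = 1,…,m. If m = 0, then P has one state, in which ρₖ is replaced by ✠.
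- **(G3)** If ρₖ = ✠, then P has one state. In it, ρₖ is replaced by ε if f is a constant, and otherwise by one daimon for each argument type of f.

These are the rules of [GPT22, Definition 7.1]: (G1) is Figure 8(a–g) there, (G2) is Figure 9(i,j), and (G3) is Figure 9(a–h). A rule applied at conclusions other than the last ones amounts to the same rule preceded and followed by exchanges.

The rules are nondeterministic. For a set Π of states of the same type, write Π →ₐ Π′ if one can choose ρ →ₐ P(ρ) for every ρ ∈ Π so that Π′ is the union of the P(ρ). Allowing several choices for each ρ would change nothing below.

The set Π is **gluable** if it is empty or some finite sequence of steps takes it to {(ε,…,ε)}. It is **cut-free gluable** if it is empty or this can be done without a cut step.

For example, let Π consist of the !-cells fed by n cells of kind 1, for all n ≥ 0. A box step takes Π to {✠, 1}, and the step for the constant 1 takes this set to {ε}. Correspondingly, Π = T(box(1)).

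## 3. Proof of Theorem 1

**Lemma 4** (T commutes with the constructors). *For every linear constructor f, and all MELL structures for which the left-hand sides are defined,*

T(f(S₁,…,Sᵣ)) = { f(σ₁,…,σᵣ) : σᵢ ∈ T(Sᵢ) for all i },

T(box(S)) = { box(σ₁,…,σₘ) : m ≥ 0 and σⱼ ∈ T(S) for all j }.

Equations of this kind underlie the inductive definitions of the Taylor expansion [ER08, PT09, CV21]. We check them for the definition above.

*Proof.* Let R = f(S₁,…,Sᵣ). Its tree consists of the trees of the Sᵢ joined at their roots. So its thick subtrees t are exactly the joins of thick subtrees tᵢ of the Sᵢ. Apart from taking a disjoint union, f only adds or merges root cells and plugs or reorders conclusions. Root cells and conclusions have exactly one copy in any expansion, and all copies of a wire entering a root cell enter that cell's one copy. Hence R[t] = f(S₁[t₁],…,Sᵣ[tᵣ]).

Let R = box(S). Its root has a single child, the root of S. So a thick subtree t of R is a root whose children carry thick subtrees t₁,…,tₘ of S, for any m ≥ 0. Over the root of t lie the p ?-cells and the !-cell. Over tⱼ lies S[tⱼ] without its doors. The inputs of its i-th door now enter the i-th ?-cell over the root, and its last conclusion enters the !-cell. Hence R[t] = box(S[t₁],…,S[tₘ]). ∎

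**Lemma 5** (generation). *Every nonempty MELL structure R is the value of a term built from constants by constructors.*

*Proof.* Thanks to exc, we may ignore the order of conclusions. We use induction on the number of inner wires.

*Case 1: some inner wire starts at the root.* Choose such a wire e whose type has maximal size, and let v be the cell it enters. By (B2) and (B3), v is at the root and is not a !-cell. By (F1) and maximality, its output, if any, is a conclusion.

If v is a cut, ⊗- or ⅋-cell, delete it with its output and make its inputs conclusions. This gives S with R = cut(S), ⊗(S) or ⅋(S). If v is a ?-cell, unplug e from v and make e a conclusion, keeping v even if it has no inputs left. This gives S with R = c(d(S)). In each case S is a nonempty MELL structure with fewer inner wires.

*Case 2: no inner wire starts at the root, and the root has a child b.* Let v be the !-cell of b, and let v₁,…,vₚ be all the ?-cells at the root. Their outputs are conclusions. By (B1)–(B3), no wire enters the content of b, and every wire leaving it enters v or some vᵢ.

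Turn this content into a structure S with root b. For each i, add a fresh ?-cell at b that receives the wires, possibly none, going from the content to vᵢ. The conclusions of S are the outputs of these p cells, followed by the former input of v. Let U be R with the content of b, the cell v and its output deleted. Both S and U are MELL structures with fewer inner wires than R, and S is nonempty.

If U = ε, then R = box(S). Otherwise U has a cell at the root, by (B3). That cell is not a cut, since no inner wire starts at the root. So it has an output, which is a conclusion. Therefore mix(U, box(S)) is defined, and R is obtained from it by using c to merge each vᵢ with its fresh copy.

*Case 3: the tree is a single node and there is no inner wire.* Then R is a constant or an iterated mix of constants. ∎

Say that a tuple **R** = (R₁,…,Rₙ) of MELL structures *covers* a state ρ of the same type if every ρₖ is ✠ or belongs to T(Rₖ). (This is membership in the filled Taylor expansion of [GPT22].) It covers a set of states if it covers each member.

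**Lemma 6.** *Let a = (k,f) be a step. Let the tuple **R** be obtained from a tuple **S** by applying f at position k (at positions k and k+1 for mix). Then **R** covers Π if and only if Π →ₐ Π′ for some Π′ covered by **S**.*

*Proof.* It suffices to treat a single state ρ. Its entries other than ρₖ are unchanged by the step, and are subject to the same conditions on both sides. If ρₖ = ✠, then (G3) applies and this entry imposes no condition on either side, since T(ε) = {ε}.

Otherwise, Lemma 4 says that ρₖ ∈ T(Rₖ) exactly when ρₖ decomposes as in (G1) or (G2) with every piece in the Taylor expansion of the corresponding argument of f. This is the condition for **S** to cover the new entries. When m = 0 there are no pieces, and the new entry ✠ imposes no condition. ∎

**Proof of Theorem 1.** The empty set is cut-free gluable and is contained in T(ε). So assume Π ≠ ∅. Steps take nonempty sets to nonempty sets.

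Suppose Π = Π₀ → Π₁ → … → Πₙ = {(ε,…,ε)}. The last set is covered by (ε,…,ε). Suppose **S** covers Πᵢ, and let (k,f) be the step from Πᵢ₋₁ to Πᵢ. If f is a constant, every state of Πᵢ has ε at position k, so we may take Sₖ = ε. Thus in all cases f can be applied to **S**, and by Lemma 6 the result covers Πᵢ₋₁.

By descending induction, a one-entry tuple (R) covers Π. Since Π contains no daimon, Π ⊆ T(R). If no step was a cut step, R is cut-free.

Conversely, suppose Π ⊆ T(R). If R = ε, then Π = {ε} and no step is needed. Otherwise write R as a term, by Lemma 5. Start with a tuple having one ε for each occurrence of a constant in the term, from left to right. Apply the constructors of the term one at a time, innermost first. This leads from (ε,…,ε) to (R).

Since (R) covers Π, applying Lemma 6 along this sequence in reverse takes Π to a nonempty set covered by (ε,…,ε). Daimons have nonempty type, so that set is {(ε,…,ε)}. No constructor removes a cut cell. Hence if R is cut-free, the term does not use cut, and neither do the steps. ∎

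## 4. Non-atomic axioms

The extension in [GPT22, §10] allows axioms with outputs A, A^⊥ for any A not of the form !B or ?B. It also adds cells !ax with no inputs and with outputs !A^⊥ and A. The second output, which we call *marked*, must be an input of a ?-cell.

The constants now include the new axioms, and the structure of type (?A, !A^⊥) made of one !ax-cell and the ?-cell receiving its marked output. Gluability is still defined by (G1)–(G3).

Theorem 1 holds in this setting. Facts (F1) and (F2) remain true, and constructors and expansions preserve the condition on marked wires. So only the proof of Lemma 5 needs attention. In it, read "unmarked inner wire" for "inner wire" throughout.

Cases 1 and 2 work as written, for three reasons:

- the output of a cell other than !ax is unmarked;
- the inputs of a cell other than a ?-cell are unmarked;
- every cell other than a cut has an unmarked output.

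In Case 3, the only inner wires run from !ax-cells to ?-cells. Mix one constant for each cell of R, using w for each ?-cell and the two-cell constant for each !ax-cell. Then use c to merge the ?-cell of each two-cell constant with the ?-cell that its marked wire enters in R. The result is R.

## 5. Proof of Theorem 2

This section applies with either kind of axiom.

A *skeleton* is defined like an MELL structure, except that some !-cells, called *holes*, have no input and are exempt from (B3). Holes play the role of the empty boxes of [PT09]. The Taylor expansion of a skeleton is defined as in §2.2.

The *type of a hole* with output !A is the list (Θ, A). Here Θ is the set, listed in a fixed order, of output types of the ?-cells placed at the hole's node or its ancestors. We use two operations.

- **Emptying.** Deleting the content of a non-root node turns its !-cell into a hole, say of type (Θ, A). The deleted content yields a structure of that type. Give it one fresh door for each formula of Θ, and send each wire that entered an outside ?-cell to the door of the same type. The former input of the !-cell is the last conclusion.
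- **Filling.** Any MELL structure S of the type of a hole can be put into that hole. Make the root of S a child of the hole's node, and plug the last conclusion of S into the hole. Delete each door of S with its output, and send its inputs to a ?-cell of the same type at the hole's node or an ancestor.

Both operations preserve (B1)–(B3), since ?-cells may have any number of inputs. Neither creates a new cut cell.

**Lemma 7.** *Let Π be finite and nonempty, with N cells in total. Then Π ⊆ T(R) for some MELL structure R if and only if there is a skeleton K such that:*

1. *K has at most N cells, and its wire types occur in Π;*
2. *Π ⊆ T(K);*
3. *the type of every hole of K is the type of an MELL structure.*

*The same holds with R, K and the structures in condition 3 all cut-free.*

*Proof.* Given R, choose for each ρ ∈ Π a thick subtree t(ρ) with ρ = R[t(ρ)]. Call a node of R *used* if it is in the image of some t(ρ). The used nodes form a subtree containing the root.

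Obtain K by emptying every unused node whose parent is used. Every cell and wire of K has a copy in some ρ, which gives condition 1. We have K[t(ρ)] = R[t(ρ)], which gives condition 2. The deleted contents give condition 3.

Conversely, fill the holes of K to obtain R. Every thick subtree t of K is one of R, and R[t] = K[t]. Hence Π ⊆ T(K) ⊆ T(R). ∎

When cuts are allowed, condition 3 always holds, as observed in [GPT22, §8.2]. By mix, it suffices to build a structure of type (A) for each formula A, and we do so by induction on A. Units and ?-formulas are types of constants. For ⊗ and ⅋, use mix and the connective. For !, use box. For an atom Z, the structure D = d(ax) has type (Z, ?Z^⊥), so mix(D, box(exc(D))) has type (Z, ?Z^⊥, ?Z^⊥, !Z). Merge the two ?-cells and cut the resulting conclusion against !Z.

**Proof of Theorem 2.** Accept the empty set. Otherwise guess a skeleton K satisfying condition 1. For each ρ ∈ Π, guess a thick subtree t(ρ) and an isomorphism between K[t(ρ)] and ρ. By (B3), the non-root nodes of t(ρ) correspond bijectively to the inputs of the !-cells of ρ. So the guess has polynomial size, and it can be checked in polynomial time. By Lemma 7, a correct guess exists exactly when Π ⊆ T(R) for some R. Filling the holes produces such an R. ∎

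## 6. Proof of Theorem 3

Axioms are atomic in this section. We use one classical result: satisfiability over ℕ of a Boolean combination of linear equations and inequalities with integer coefficients is decidable [P29].

**(a)** Let Δ be the given list and Σ its set of subformulas. By (F1), if a cut-free skeleton has its conclusion types in Σ, then all its wire types are in Σ.

Let Q be the finite set consisting of Δ and all lists (Θ, A), where A ∈ Σ and Θ is a set of ?-formulas in Σ. Let Iⱼ be the set of members of Q that are types of cut-free MELL structures whose tree has height less than j. A single node has height 0, so ∅ = I₀ ⊆ I₁ ⊆ ⋯ ⊆ Q.

By emptying all children of the root, or conversely by filling, a list G ∈ Q belongs to Iⱼ₊₁ exactly when there is a cut-free one-node skeleton of type G whose holes all have types in Iⱼ.

We claim that such a skeleton exists if and only if there are natural numbers n(A), zero for A ∉ Σ, satisfying the following conditions. Put

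m(A) = (number of entries of G equal to A) + ∑_B [ n(A⊗B) + n(B⊗A) + n(A⅋B) + n(B⅋A) ].

- (i) n(X) = n(X^⊥) for every variable X.
- (ii) n(A) ≥ m(A) for every A ∈ Σ, with equality if n(?A) = 0.
- (iii) If n(!A) > 0, then (Θ, A) ∈ Iⱼ, where Θ = { ?B : n(?B) > 0 }.

Given a skeleton, let n(A) count its wires of type A. Atomic wires come in pairs from axioms, which gives (i). The number m(A) counts the wires of type A that are conclusions or enter a ⊗- or ⅋-cell. All others enter ?-cells, which gives (ii). Every !-cell is a hole, which gives (iii).

Conversely, take n(X) axioms for each variable X, and n(A) cells with output type A for each non-atomic A. By (i), this provides n(A) wires of each type A. Assign m(A) of them arbitrarily to the conclusions and the ⊗- and ⅋-inputs that require type A. Send the rest, if any, into a ?-cell with output ?A, which exists by (ii). The result is a one-node skeleton of type G, and by (iii) its holes have types in Iⱼ. This proves the claim.

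There are finitely many possible sets Θ, so (i)–(iii) form a Boolean combination of linear constraints. Hence Iⱼ₊₁ is computable from Iⱼ, by a rule that does not depend on j. Compute these sets until Iⱼ₊₁ = Iⱼ, which must happen because Q is finite. The sequence is constant from then on. So Δ is the type of a cut-free MELL structure exactly when Δ ∈ Iⱼ.

**(b)** Accept the empty set. Otherwise use the cut-free form of Lemma 7. There are finitely many skeletons satisfying condition 1, and they can be enumerated. Condition 2 is decidable as in the proof of Theorem 2. Condition 3 is decidable by (a). ∎
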